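# Joint sequential change detection and identification with bounded regret

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tartakovsky (2021) studied first-order optimal detection and identification of a change, for dependent data and composite hypotheses. If $h$ is the logarithm of the reciprocal error level, first-order optimality leaves an excess delay of $o(h)$. We construct a rule that no competitor with the same error levels beats by more than $x$ observations, except with probability $Ce^{-cx}$, averaged over the parameter. The bound is uniform in the error levels and the number of hypotheses, and needs neither independent streams nor a law of large numbers. The excess delay is $O(1)$ on average over the parameter, and $O(\log h)$ at each parameter in smooth models. For exponential families we determine the optimal delay up to $O(1)$ and show that the logarithm is unavoidable. We also correct the first-order constant of the 2021 theorem.

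## 1. The problem and previous results

### Model

Under $\mathsf P_\infty$, the observations $X_1,X_2,\dots$ have arbitrary conditional densities $g$. There are $N\ge2$ types of change, with measurable parameter spaces $\Theta_j$. Under $\mathsf P_{k,j,\vartheta}$, the conditional density of $X_n$ given the past is $g$ for $n\le k$ and $f_{j,\vartheta}$ for $n>k$. The ratio $\ell_{j,\vartheta}(n)=f_{j,\vartheta}/g$ at time $n$ is positive, finite and jointly measurable.

The change point $\nu$ has prior $\pi_k>0$, $k\ge0$. (The mass at $-1$ allowed in [1] can be merged with $\pi_0$.) Put $\Pi_n=\sum_{k\ge n}\pi_k$, and let $\mathsf P_{j,\vartheta}$ be the joint law of $\nu$ and the data. Given probability measures $W_j$ on $\Theta_j$, define
$$L_{j,\vartheta}(k,n)=\prod_{k<t\le n}\ell_{j,\vartheta}(t),\qquad \lambda_{j,\vartheta}=\log L_{j,\vartheta},$$
$$\Lambda_{j,\vartheta}(n)=\sum_{k<n}\pi_kL_{j,\vartheta}(k,n),\qquad \Lambda_j(n)=\int\Lambda_{j,\vartheta}(n)\,W_j(d\vartheta).$$
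Empty products equal 1. The *multistream model* of [1] is the special case of $N$ independent streams in which a change of type $j$ affects only stream $j$.

A rule $\delta=(T,d)$ consists of a possibly randomized stopping time $T\ge1$ for the observation filtration $(\mathcal F_n)$ and a decision $d\in\{1,\dots,N\}$. We set $d=0$ if $T=\infty$. The class $\mathbb C$ consists of the rules satisfying, for all $i$, $j\ne i$ and $\vartheta\in\Theta_j$,
$$\sum_k\pi_k\mathsf P_\infty(T\le k,\ d=i)\le\alpha_i,\qquad \mathsf P_{j,\vartheta}(d=i\mid T>\nu)\le\beta_{ji}.$$

Fix the true type $i$ and omit it from $\mathsf P_{k,\theta},\mathsf P_\theta,\ell_\theta,L_\theta,\lambda_\theta,W$. For $j\ne i$ put
$$b_0=|\log\alpha_i|,\quad b_j=|\log\beta_{ji}|,\quad h=\max\{b_0,\max_{j\ne i}b_j\},\quad \beta_*=\min_{j\ne i}\beta_{ji}.$$
Throughout, $\varepsilon:=\sum_l\alpha_l+\sum_{j\ne i}\beta_{ij}\le1/2$.

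Let $\Delta=(T-\nu)^+$ and $A=\{T>\nu,\ d\in\{0,i\}\}$. Then $\mathsf P_\theta(A^c)\le\varepsilon$ for $\delta\in\mathbb C$. The risk is
$$R^m_\theta(\delta)=\mathsf E_\theta[\Delta^m;A]\,/\,\mathsf P_\theta(T>\nu),$$
and $R^m_{k,\theta}$ is defined likewise with $\mathsf P_{k,\theta}$. These are the risks of [1], with never stopping counted as infinite delay.

### Previous results

Theorem 3 of [1] concerns the multistream model. It assumes that $W$ charges every neighbourhood of $\theta$ and that, for some $0<I<\infty$, $0\le\mu<\infty$ and $r\ge1$:

- **(C1)** $\mathsf P_{k,\theta}\{\max_{n\le M}\lambda_\theta(k,k+n)\ge(1+\gamma)IM\}\to0$ as $M\to\infty$, for all $k$ and $\gamma>0$.
- **(C2)** For each $\gamma>0$, some neighbourhood $\Gamma$ of $\theta$ satisfies $\sum_nn^{r-1}\sup_k\mathsf P_{k,\theta}\{\inf_{\theta'\in\Gamma}\lambda_{\theta'}(k,k+n)<(I-\gamma)n\}<\infty$.
- **(CP)** $n^{-1}\log\Pi_n\to-\mu$ and $\sum_k\pi_k|\log\pi_k|^r<\infty$.

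It also assumes (C1) for $\lambda_\theta-\lambda_{j,\vartheta}$, with constants $I_{ij}(\theta,\vartheta)$. It asserts that a mixture rule is first-order optimal for $m\le r$, with risk asymptotic to
$$\max\Big\{\frac{b_0}{I+\mu},\ \max_{j\ne i}\frac{b_j}{\inf_\vartheta I_{ij}(\theta,\vartheta)}\Big\}^m.\tag{1}$$

The other asymptotic optimality results I know for detection and identification are also of first order:

- Dayanik, Powell and Yamazaki [2] treat i.i.d. data with simple hypotheses and a geometric prior. Dayanik and Yamazaki [3] treat hidden Markov chains. Both also give refined approximations for their own rules.
- Pergamenchtchikov, Tartakovsky and Spivak [4] prove minimax and pointwise analogues of [1], under an additional condition on the unaffected streams.
- Warner and Fellouris [5] treat an i.i.d. minimax problem.

Bounded or vanishing excess is known for neighbouring problems with independent data. These include sequential tests (Lorden [6]), open-ended mixture tests (Pollak [7]), detection without identification (Fellouris and Sokolov [8]), and multiple testing of simple hypotheses (Liu and Song [9]). I know of no such asymptotic result for the present problem.

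## 2. New results

Section 3 constructs a rule $\delta^*=(T^*,d^*)\in\mathbb C$. It depends only on the model, the prior, the $W_j$ and the error levels. Positive constants $C,c$ may change from line to line, but never depend on the levels or on the competing rule.

Call $\mathsf P_\infty$ and all $\mathsf P_{k,j,\vartheta}$ with $j\ne i$ the *rival laws*.

**Definition.** A measurable set $\Gamma\subset\Theta_i$ is *testable* if there are an integer $q\ge1$, a number $\eta\in(0,1)$ and $\mathcal F_{t+q}$-measurable tests $\phi_t\in[0,1]$ such that
$$\mathsf E_{t,\theta}[\phi_t\mid\mathcal F_t]-\mathsf E'[\phi_t\mid\mathcal F_t]\ge\eta\quad\text{a.s.}$$
for all $t\ge0$, all $\theta\in\Gamma$ and every rival law $\mathsf P'$.

Write $\rho_x=(1-\eta^2)^{\lfloor x/q\rfloor/2}$ and $\mathsf P_\Gamma=\int_\Gamma\mathsf P_\theta\,W(d\theta)$. The next condition is needed only when $\beta_*<\alpha_i$.

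**(R)** There are $C_0$, $s\in(0,1]$ and points $\vartheta_j\in\Theta_j$ such that $\pi_l\le C_0\pi_k$ for $l\ge k$, and
$$\mathsf E_{t,\theta}\big[(\ell_\theta(t+1)/\ell_{j,\vartheta_j}(t+1))^s\mid\mathcal F_t\big]\le C_0\qquad(t\ge0,\ \theta\in\Gamma,\ j\ne i).$$

**Theorem 1 (pathwise optimality).** Let $\Gamma$ be testable, let $(T,d)\in\mathbb C$, and let $x\ge0$ be an integer.

(a) If $\alpha_i\le\beta_*$, then for every prior
$$\mathsf P_\Gamma(d=i,\ T>\nu,\ T^*>T+x)\le2\rho_x.$$

(b) Under (R), for arbitrary levels, this probability is at most $Ce^{-cx}$. The constants depend only on $q,\eta,C_0,s$.

**Theorem 2 (regret).** Assume the hypotheses of Theorem 1(a) or 1(b). Let $m\ge1$ and $\sum_k\pi_k|\log\pi_k|^m<\infty$.

(a) With $C$ independent of $N$ and $W$,
$$\sup_{\delta\in\mathbb C}\int_\Gamma\big[R^m_\theta(\delta^*)-R^m_\theta(\delta)\big]^+W(d\theta)\le Ch^{m-1}(1+\varepsilon h).$$

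(b) Suppose $\Gamma\subset\mathbb R^p$ contains a neighbourhood of $\theta$ on which $W$ has a density bounded away from zero. Suppose that, for some $a>0$, all $k,n$ and all $\theta'$ in this neighbourhood, the total variation distance between $\mathsf P_{k,\theta}$ and $\mathsf P_{k,\theta'}$ on $\mathcal F_{k+n}$ is at most $an^a|\theta-\theta'|$. Then
$$R^m_\theta(\delta^*)-\inf_{\delta\in\mathbb C}R^m_\theta(\delta)\le Ch^{m-1}\big(\log(2+h)+\varepsilon h\big).$$

Both parts hold for $R^m_{k,\theta}$ when $\varepsilon\le\pi_k$, with $C$ depending on $k$.

For fixed $N$, the term $\varepsilon h$ tends to zero whenever the levels vanish with polynomially related logarithms. The error $o(h^m)$ of [1] then becomes $O(h^{m-1})$ on average and $O(h^{m-1}\log h)$ pointwise. At an atom $\theta\in\Gamma$ of $W$, in particular for simple hypotheses, part (a) gives
$$R^1_\theta(\delta^*)=\inf_{\mathbb C}R^1_\theta+O(1).$$

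**Examples of testable sets.**

1. *I.i.d. vectors with arbitrarily dependent coordinates.* Suppose $f_{i,\theta_0}$ lies outside the weak closure of $\{g\}\cup\{f_{j,\vartheta}:j\ne i\}$. Then there are a bounded continuous vector function $\varphi$ and $a>0$ such that its mean under each of these laws is at distance at least $3a$ from its mean $m_0$ under $f_{i,\theta_0}$. Let $\Gamma$ consist of the parameters whose mean is within $a$ of $m_0$.

   Let $\phi_t$ indicate that the averages of $\varphi$ over both halves of the block are within $2a$ of $m_0$. Under a rival law, at least one half contains no change. Chebyshev's inequality gives testability for large $q$. Taking the types to be subsets of streams covers **changes in several streams**.

2. *The multistream model.* Only a test of stream $i$ against its own pre-change law is needed. In the Gaussian signal example of [1], $[\theta_0,\infty)$ is testable for each $\theta_0>0$ if the whitened signal has energy bounded below on windows of some fixed length.

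3. *No linear information rate.* Let stream $i$ change from Gaussian white noise $w_n$ to $X_n=\theta X_{n-1}+w_n$. The test $1\{X_{t+1}X_{t+2}>0\}$ shows that $[\theta_0,\infty)$ is testable for $\theta_0>0$. This includes unit-root and explosive alternatives, for which (C1) fails.

Testability is a conditional hypothesis, whereas (C1) and (C2) are unconditional. The next theorem treats the latter setting and does not assume testability.

**Theorem 3 (first order).** In the multistream model, assume (C1), (C2), (CP), and that $W$ charges every neighbourhood of $\theta$. Let $0<m\le r$ and $\varepsilon\to0$.

(a) If $\alpha_i\le\beta_*$, then $R^m_\theta(\delta^*)\sim\inf_{\mathbb C}R^m_\theta$, with no assumption on the other streams.

(b) The same holds for arbitrary levels if $n^{-1}\log\pi_n\to-\mu$ and $n^{-1}\lambda_{j,\vartheta}(0,n)\to-D_j(\vartheta)>-\infty$, $\mathsf P_\infty$-a.s., for all $j\ne i$ and $\vartheta$. In this case put $D_j=\inf_\vartheta D_j(\vartheta)$, $D_0=\infty$, and
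$$J_j=I+\min(\mu,D_j),\qquad \Psi=\max_{j\in\{0,\dots,N\}\setminus\{i\}}b_j/J_j.$$
Then $\inf_{\mathbb C}R^m_\theta\ge(1-o(1))\Psi^m$. Asymptotic equality holds if, for every $j\ge1$, $j\neq i$, with $\min(\mu,D_j)>0$,
$$\max_{l\le n}\sup_\vartheta|\lambda_{j,\vartheta}(0,l)+lD_j(\vartheta)|=o(n)\quad\mathsf P_\infty\text{-a.s.}$$

All statements also hold for $R^m_{k,\theta}$.

**Formula (1) is false in general.** Take two i.i.d. streams, with a change from $\mathcal N(0,1)$ to $\mathcal N(1,1)$ in one of them. Let $\Pi_n=e^{-n/4}$, $\alpha_1=\alpha_2=\alpha$ and $\beta_{12}=\beta_{21}=\alpha^2$. Then $I=D_j=1/2$ and $I_{ij}=1$. Formula (1) gives mean delay $2|\log\alpha|$, while Theorem 3 gives $\frac83|\log\alpha|$.

The proof of Lemma 1 in [1] checks only the false-alarm threshold. It overlooks that a recent change in another stream can be the closest rival. For simple i.i.d. hypotheses, the rate $J_j$ already appears in [2].

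### Sharpness

Consider the i.i.d. multistream model with $\Pi_n=e^{-\mu n}$, $\mu>0$, and
$$\ell_{j,\vartheta}(n)=\exp\{\vartheta\cdot X_n(j)-\psi_j(\vartheta)\}.$$
Under $\mathsf P_\infty$, let $X_n(j)$ have mean zero and nonsingular covariance. Let $\Theta_j=\bar\Theta_j\setminus\{0\}\ne\emptyset$, where $\bar\Theta_j$ is compact and convex and $\psi_j$ is finite near $\bar\Theta_j\cup\{0\}$. Let $W$ be uniform on $\Theta_i\subset\mathbb R^p$, and let $\Gamma$ be a closed ball in its interior.

For $j\ne i$ we have $D_j=\min_{\bar\Theta_j}\psi_j=:\psi_j(\vartheta_j)$. Assume $D_j\ne\mu$. For $j\in\{0,\dots,N\}\setminus\{i\}$ define the random walks
$$U_j(n)=\lambda_\theta(\nu,\nu+n)+\begin{cases}\mu n,&D_j>\mu,\\-\lambda_{j,\vartheta_j}(\nu,\nu+n),&D_j<\mu.\end{cases}$$
They have drifts $J_j$. Put
$$\sigma_j(z)=\inf\{n\ge0:U_j(n)\ge b_j+z\},\quad \sigma(z)=\max_j\sigma_j(z),\quad \Phi_\theta(z)=\mathsf E_\theta\sigma(z),$$
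and $z_h=\frac p2\log h$.

**Theorem 4.** As $h\to\infty$ with $\varepsilon h\le1$, uniformly in $\theta\in\Gamma$:

(a) $\inf_{\mathbb C}R^1_\theta=\Phi_\theta(0)+O(1)$.

(b) $R^1_\theta(\delta^*)\le\Phi_\theta(z_h)+O(1)$.

(c) $\sup_{\delta\in\mathbb C}\int_\Gamma[\Phi_\theta(z_h)-R^1_\theta(\delta)]^+d\theta=O(1)$.

(d) Suppose $j$ attains $\Psi$, and each other index $l$ has either $U_l\equiv U_j$ or $b_l/J_l\le(1-c)\Psi$. Then $\Phi_\theta(z)=(b_j+z)/J_j+O(1)$ for $0\le z\le z_h$.

In case (d), the best delay attainable simultaneously over $\Gamma$ is therefore
$$\frac{b_j+\frac p2\log b_j}{I+\min(\mu,D_j)}+O(1).$$
In particular, no rule removes the logarithm from Theorem 2(b) throughout $\Gamma$.

## 3. The rule

For a stopping time $T$ and an event $H\in\mathcal F_T$ contained in $\{T<\infty\}$, summing over the values of $\nu$ and $T$ gives
$$\mathsf P_{j,\vartheta}(H,\,T\le\nu)=\mathsf E_\infty[\Pi_T;H],\qquad \mathsf P_{j,\vartheta}(H,\,T>\nu)=\mathsf E_\infty[\Lambda_{j,\vartheta}(T);H].\tag{2}$$
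Let $\mathcal B$ be the set of finite convex combinations of the processes $\Pi_n/\alpha_i$ and $\Lambda_{j,\vartheta}(n)/\beta_{ji}$, for $j\ne i$ and $\vartheta\in\Theta_j$. By (2), for all $B\in\mathcal B$ and $(T,d)\in\mathbb C$,
$$\mathsf E_\infty[B_T;\,d=i]\le1,\qquad \mathsf E_\infty B_n\le e^h.\tag{3}$$

The time $\tau_B=\inf\{n\ge1:\Lambda_i(n)\ge2B_n\}$ controls one average of the error probabilities. To control all of them, we combine Wald's least-favourable-prior idea with the compactness of randomized stopping times (cf. [10]). Let $\omega$ be uniform on $(0,1)$ and independent of everything else, including any competitor's randomization.

**Proposition 5.** There is a stopping time $\tau_i$, randomized through $\omega$, with these properties.

(a) $\mathsf E_\infty[B_{\tau_i};\tau_i<\infty]\le1/2$ for all $B\in\mathcal B$.

(b) Let $\mathsf P$ be any mixture of laws of the model. If the event $H$ and the random time $S$ do not involve $\omega$, and $S<\infty$ on $H$, then
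$$\mathsf P(H,\ \tau_i>S)\le\sup_{B\in\mathcal B}\mathsf P(H,\ \tau_B>S).$$

*Proof.* Consider the Hilbert space of sequences $F=(F_n)_{n\ge1}$ adapted to the observations, with squared norm $\sum2^{-n}\mathsf E_\infty F_n^2$. Let $\mathcal K$ be the closed convex hull of the sequences $F^B=(1\{\tau_B\le n\})_n$. It is weakly compact.

Each $F\in\mathcal K$ is an a.s. limit of convex combinations of the $F^B$, so $0=:F_0\le F_1\le\dots\le1$. Put $\tau^F=\inf\{n\ge1:F_n\ge\omega\}$ and
$$\mathcal E(F,B)=\mathsf E_\infty[B_{\tau^F};\tau^F<\infty]=\sum_n\mathsf E_\infty[B_n(F_n-F_{n-1})].$$
This is finite by (2) and affine in each argument. By Fatou's lemma its sublevel sets in $F$ are norm closed. They are convex, hence weakly closed. Also, by (2),
$$\mathcal E(F^B,B)\le\tfrac12\mathsf E_\infty[\Lambda_i(\tau_B);\tau_B<\infty]\le\tfrac12.$$

Take $B^1,\dots,B^n\in\mathcal B$ and $\gamma>0$. Suppose the convex set $\{(\mathcal E(F,B^l))_{l\le n}:F\in\mathcal K\}$ missed $(-\infty,\frac12+\gamma)^n$. A separating hyperplane would give a convex combination $B$ of the $B^l$ with $\mathcal E(F,B)\ge\frac12+\gamma$ for all $F\in\mathcal K$. This fails at $F=F^B$.

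So the weakly compact sets $\{F\in\mathcal K:\mathcal E(F,B)\le\frac12+\gamma\}$ have the finite intersection property. Take $F$ in their intersection and put $\tau_i=\tau^F$. This proves (a).

For (b), $\mathsf P(H,\tau^F>S)=\mathsf E[1-F_S;H]$. The bound holds for convex combinations of the $F^B$. It passes to a.s. limits by dominated convergence, since $\mathsf P\ll\mathsf P_\infty$ on each $\mathcal F_n$. ∎

Carry out this construction for every type. Let $T^*=\min_l\tau_l$, let $d^*$ be a minimizing index, and write $\Delta^*=(T^*-\nu)^+$. By (2) and Proposition 5(a), the false-alarm probabilities are at most $\alpha_l/2$, so $\mathsf P(T^*>\nu)\ge1-\varepsilon/2$. Likewise $\mathsf P_{j,\vartheta}(d^*=l,T^*>\nu)\le\beta_{jl}/2$. Hence $\delta^*\in\mathbb C$.

**Explicit versions.** The general construction is not explicit. However, the proofs below apply, with other constants, to any $\tau_i$ that satisfies (a) and is at most $\inf\{n:\Lambda_i(n)\ge CB_n\}$ for some $B\in\mathcal B$. This gives nonrandomized rules in two cases.

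- If the $\Theta_j$ are finite, stop when $\Lambda_i$ reaches twice the maximum of the finitely many generators of $\mathcal B$.
- In the multistream model, suppose each $\Theta_j$ contains a sequence along which $\ell_{j,\vartheta}(n)\to1$ for all $n$, as in the example of [1]. Then use
$$\tau_i=\inf\{n:\Lambda_i(n)\ge2\max(\Pi_n/\alpha_i,\,1/\beta_*)\}.$$
Property (a) follows from (2) and the independence of the streams. By Fatou's lemma, (3) extends to $(1-\Pi_n)/\beta_*\ge\pi_0/\beta_*$, which may therefore be added to $\mathcal B$.

**Aggregated errors.** The results also cover, for fixed $N$, the class of [1] with total false-alarm level $\alpha$ and total misidentification levels $\bar\beta_j$. Build $\delta^*$ with $\alpha_l=\alpha/N$ and $\beta_{jl}=\bar\beta_j/N$. Competitors then satisfy (3) and $\mathsf P_\theta(A^c)\le\varepsilon$ up to a factor $N$, which changes only constants.

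## 4. Proof of Theorem 1

We may assume $W(\Gamma)>0$. Put $\Lambda_\Gamma=\int_\Gamma\Lambda_{i,\theta}\,W(d\theta)\le\Lambda_i$. The following lemma is a conditional form of the Le Cam–Birgé bound on Hellinger affinities between convex hulls (cf. [11]).

**Lemma 6.** Fix $t$. For $n\ge t$, let $M_n=\int_\Gamma w(\theta)L_\theta(t,n)W(d\theta)$, where $w\ge0$ is $\mathcal F_t$-measurable and $M_t<\infty$. Let $V_n$ be a finite linear combination, with nonnegative $\mathcal F_t$-measurable coefficients, of the density processes of rival laws with respect to $\mathsf P_\infty$. Then
$$\mathsf E_\infty\big[M_{t+x}1\{M_{t+x}\le V_{t+x}\}\mid\mathcal F_t\big]\le\rho_x\sqrt{M_tV_t}.$$

*Proof.* Both sides vanish where $M_tV_t=0$. Elsewhere, fix $n\ge t$ and condition on $\mathcal F_n$. The ratio $u=M_{n+q}/M_n$ is a mixture of the conditional densities of the $\mathsf P_{n,\theta}$, $\theta\in\Gamma$. The ratio $v=V_{n+q}/V_n$ is a mixture of those of rival laws. Testability gives $\mathsf E_\infty[\phi_n(u-v)\mid\mathcal F_n]\ge\eta$. By Cauchy–Schwarz,
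$$2\eta\le\mathsf E_\infty\big[|\sqrt u-\sqrt v|\,(\sqrt u+\sqrt v)\mid\mathcal F_n\big]\le2\sqrt{1-\mathsf E_\infty[\sqrt{uv}\mid\mathcal F_n]^2}.$$
So $\sqrt{M_nV_n}$ contracts in conditional mean by the factor $\sqrt{1-\eta^2}$ every $q$ steps. It is also a supermartingale, again by Cauchy–Schwarz. Finally, $M1\{M\le V\}\le\sqrt{MV}$. ∎

**Part (a).** Fix $B\in\mathcal B$ and $H\in\mathcal F_T$ with $H\subset\{d=i\}$. For each $t\ge1$, apply Lemma 6 with
$$w(\theta)=\Lambda_{i,\theta}(t),\qquad V_n=2\mathsf E_\infty[B_{t+x}\mid\mathcal F_n]\quad(t\le n\le t+x).$$
The process $V$ has the required form: it is obtained from $2B_{t+x}$ by replacing each $L_{j,\vartheta}(k,t+x)$ with $L_{j,\vartheta}(k,n)$. In particular,
$$\tfrac12V_t\le B_t+\beta_*^{-1}\sum_{k=t}^{t+x-1}\pi_k.\tag{4}$$

On $\mathcal F_{t+x}$, the measure $\mathsf P_\Gamma(\,\cdot\,,\nu<t)$ has density $M_{t+x}$. On $\{\tau_B>t+x\}$ we have $M_{t+x}\le\Lambda_i(t+x)<V_{t+x}$. Hence
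$$\mathsf P_\Gamma(H,\ \nu<T=t,\ \tau_B>t+x)\le\rho_x\,\mathsf E_\infty\big[\sqrt{\Lambda_\Gamma(t)V_t};\,H,\ T=t\big].$$
Sum over $t$ and apply Cauchy–Schwarz. Using $\mathsf E_\infty[\Lambda_\Gamma(T);H]\le1$, then (3), (4) and Proposition 5(b), we obtain
$$\mathsf P_\Gamma(H,\ \nu<T,\ T^*>T+x)\le\rho_x\Big(2+\frac2{\beta_*}\mathsf E_\infty\Big[\sum_{k=T}^{T+x-1}\pi_k;\,H\Big]\Big)^{1/2}.\tag{5}$$
For $H=\{d=i\}$, the expectation is at most $\mathsf E_\infty[\Pi_T;d=i]\le\alpha_i\le\beta_*$. This proves (a).

**Part (b).** Put
$$Q_t=\int_\Gamma\sum_{k\le t}\pi_kL_\theta(k,t)\,W(d\theta),\qquad Z_t=\frac{\pi_t}{\beta_*Q_t}.$$
We first prove an occupation bound. For every $z>0$, the events $H_t=\{z<Z_t\le ez\}$ satisfy
$$\sum_{t\ge0}\mathsf E_\infty[Q_t;H_t]=\sum_{t\ge0}\mathsf P_\Gamma(\nu\le t,\,H_t)\le C.\tag{6}$$

Let $\kappa_k$ be the first $t\ge k$ at which $H_t$ occurs, and put
$$M^t_n=\int_\Gamma\sum_{k\le t}\pi_k1\{\kappa_k=t\}L_\theta(k,n)\,W(d\theta).$$
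This process vanishes off $H_t$. On $H_t\cap H_{t+x}$, condition (R) gives $M^t_{t+x}\le Q_{t+x}\le eC_0Q_t$. Lemma 6 with $V\equiv eC_0Q_t$ yields
$$\mathsf P_\Gamma(\kappa_\nu=t,\,H_{t+x})=\mathsf E_\infty[M^t_{t+x};H_{t+x}]\le\rho_x\,\mathsf E_\infty\sqrt{eC_0\,M^t_t\,Q_t1_{H_t}}.$$
Let $\Sigma<\infty$ be the sum in (6) restricted to $t\le t_0$. Sum the last bound over $x\ge0$ and $t\le t_0$. Since $\sum_t\mathsf E_\infty M_t^t=\mathsf P_\Gamma(\kappa_\nu<\infty)\le1$, Cauchy–Schwarz gives $\Sigma\le\sqrt{eC_0\Sigma}\,\sum_x\rho_x$. Letting $t_0\to\infty$ proves (6).

Now choose $j$ with $\beta_{ji}=\beta_*$ and write $\ell=\ell_{j,\vartheta_j}$. We have $\Lambda_\Gamma(n)=Q_{n-1}v_n$, where $v_n$ is a mixture of the $\ell_\theta(n)$ with $\mathcal F_{n-1}$-measurable weights. By Jensen's inequality and (R),
$$\mathsf E_\infty[v_n^{1+s}\ell(n)^{-s}\mid\mathcal F_{n-1}]\le C_0.$$
Put $\zeta_n=Z_{n-1}/v_n=\pi_{n-1}/(\beta_*\Lambda_\Gamma(n))$ and fix $y\ge0$. Split the event in the theorem into three cases.

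*Case 1: $\zeta_T\le e^y$.* Here $\beta_*^{-1}\sum_{k=T}^{T+x-1}\pi_k\le C_0xe^y\Lambda_\Gamma(T)$. By (5), the contribution is at most $\rho_x(2+2C_0xe^y)^{1/2}$.

*Case 2: $\zeta_T\ell(T)>e^{y/2}$.* Here $\Lambda_\Gamma(T)\le e^{-y/2}\pi_{T-1}\ell(T)/\beta_*\le e^{-y/2}\Lambda_{j,\vartheta_j}(T)/\beta_*$. By (2) and (3), the contribution is at most $e^{-y/2}$.

*Case 3: neither holds.* Then $O_n=\{\zeta_n>e^y,\ \zeta_n\ell(n)\le e^{y/2}\}$ occurs at $n=T>\nu$. The contribution is at most $\sum_n\mathsf E_\infty[Q_{n-1}v_n;O_n]$. On $O_n$ we have $v_n<Z_{n-1}e^{-y}$ and $v_n/\ell(n)\ge Z_{n-1}e^{-y/2}$. Therefore
$$\mathsf E_\infty[v_n1_{O_n}\mid\mathcal F_{n-1}]\le\min\{Z_{n-1}e^{-y},\ C_0(e^{y/2}/Z_{n-1})^s\}.$$
Applying (6) with $z=e^l$ bounds the contribution by
$$C\sum_{l\in\mathbb Z}\min\{e^{l-y},\,e^{s(y/2-l)}\}\le Ce^{-sy/4},$$
where we split the sum at $l=3y/4$.

Taking $y$ to be a small fixed multiple of $x$ proves (b). ∎

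## 5. Proof of Theorem 2

For a constant $K$, put
$$Y=(\Delta^*-Kh)^+,\qquad G=\big(\min(\Delta^*,Kh)-\Delta1_A\big)^+\le Kh.$$
For $m\ge1$, the mean value theorem gives
$$(\Delta^*)^m\le\Delta^m1_A+Ch^{m-1}(G+Y)+CY^m.$$
We also have $R^m_\theta(\delta^*)\le(1+\varepsilon)\mathsf E_\theta(\Delta^*)^m$, $R^m_\theta(\delta)\ge\mathsf E_\theta[\Delta^m;A]$ and $h\ge\log2$. Hence
$$R^m_\theta(\delta^*)\le R^m_\theta(\delta)+Ch^{m-1}\big(1+\varepsilon h+\mathsf E_\theta G+\mathsf E_\theta Y^m\big).\tag{7}$$
Since $\mathsf P_{k,\theta}\le\mathsf P_\theta/\pi_k$, the same bound holds for $R^m_{k,\theta}$ when $\varepsilon\le\pi_k$, with $C$ depending on $k$.

To control $Y$, suppose that for all $k$ and $n\ge1$,
$$\mathsf P_{k,\theta}(\Delta^*>n)\le Ce^{h-cn}/\pi_k+a_n,\qquad \sum_nn^{m-1}a_n<\infty.\tag{8}$$
For $K\ge1/c$, integrating the tail gives $\mathsf E_{k,\theta}Y^m\le C(1+|\log\pi_k|^m)$. Thus $\mathsf E_\theta Y^m\le C$. The same implication holds with both sides integrated over $\Gamma$.

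**Part (a).** Apply Lemma 6 with $t=k$, $w\equiv\pi_k$ and terminal value $V_{k+n}=2B_{k+n}$. By (3) and Proposition 5(b),
$$\int_\Gamma\mathsf P_{k,\theta}(\Delta^*>n)\,W(d\theta)\le\rho_n(2e^h/\pi_k)^{1/2}.\tag{9}$$
This gives the integrated form of (8), so $\mathsf E_\Gamma Y^m\le C$.

On $A$, we have $G=0$ if $T=\infty$ and $G\le(T^*-T)^+$ otherwise. Theorem 1 therefore gives $\mathsf E_\Gamma G\le C+Kh\varepsilon$. Integrating (7) proves (a).

**Part (b).** Let $H$ depend only on the first $k+n$ observations and the randomizations. Averaging over the ball of radius $cn^{-a-m-1}$ about $\theta$ gives
$$\mathsf P_{k,\theta}(H)\le Cn^{p(a+m+1)}\int_\Gamma\mathsf P_{k,\theta'}(H)\,W(d\theta')+n^{-m-1}.\tag{10}$$
With $H=\{\Delta^*>n\}$, (9) and (10) give (8). Choose $K$ accordingly.

Next take $x=\lceil C'\log(2+h)\rceil$, $n=\lceil Kh\rceil+x$ and
$$H=\{d=i,\ 0<\Delta\le Kh,\ T^*>T+x\}.$$
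Sum (10) against $\pi_k$. For a large enough constant $C'$, Theorem 1 gives $\mathsf P_\theta(H)\le C/h$. Thus $\mathsf E_\theta G\le x+Kh(\varepsilon+C/h)$, and (7) completes the proof. ∎

## 6. Proof of Theorem 3

Under $\mathsf P_{k,\theta}$, the streams $j\ne i$ evolve as under $\mathsf P_\infty$. So $\mathsf E_{k,\theta}B_n\le e^h$, and the conditional bound (4) holds under $\mathsf P_{k,\theta}$.

Take $\Gamma$ from (C2) with $\gamma=I/2$, and let $a_n$ be the supremum of probabilities appearing there. Markov's inequality gives
$$\mathsf P_{k,\theta}(\tau_B>k+n)\le a_n+\frac{2e^{h-In/2}}{\pi_kW(\Gamma)}.$$
By Proposition 5(b), (8) holds with $m=r$. Hence $\mathsf E_\theta Y^r\le C$ for $K=2/I$.

Fix $k$ and a small $\gamma>0$. Write "whp" for "with $\mathsf P_{k,\theta}$-probability tending to 1, uniformly in $\delta\in\mathbb C$ and in the choice of $B\in\mathcal B$". Put $A'=\{d=i,\ 0<\Delta\le Kh\}$ and $x=\lceil6\gamma h/I\rceil$.

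Applying (C1) at finitely many multiples of $h$ shows that whp $\lambda_\theta(k,k+n)\le In+\gamma h$ for all $n\le Kh$. By (3), $\mathsf E_{k,\theta}[B_T/L_\theta(k,T);A']\le1$. So whp
$$\log B_T\le I\Delta+2\gamma h\quad\text{on }A'.\tag{11}$$
By (C2) and a union bound, whp
$$\log\Lambda_i(k+n)\ge In-\gamma h\quad\text{for }x\le n\le Kh+x.\tag{12}$$
In case (b), almost surely and uniformly over $1\le n\le Ch$,
$$\Lambda_{j,\vartheta}(n)\ge\max\{\pi_0L_{j,\vartheta}(0,n),\ \pi_{n-1}\ell_{j,\vartheta}(n)\}\ge e^{-n\min(\mu,D_j(\vartheta))-o(h)}.\tag{13}$$

**Comparison with $\delta$.** There is $B'\in\mathcal B$ such that whp on $A'$,
$$\beta_*^{-1}\sum_{l=T}^{T+x-1}\pi_l\le e^{\gamma h}B'_T.$$
In case (a), take $B'=\Pi/\alpha_i$. In case (b), take $B'=\Lambda_{j,\vartheta}/\beta_{ji}$, with $\beta_{ji}=\beta_*$ and any fixed $\vartheta\in\Theta_j$, and use (13).

Now use (4), the conditional Markov inequality, (11) for both $B$ and $B'$, and (12). Whp on $A'$,
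$$\log(2B_{T+x})\le I\Delta+5\gamma h\le\log\Lambda_i(T+x),$$
so that $\tau_B\le T+x$.

On $A\setminus A'$ we have $G=0$, and $\mathsf P_{k,\theta}(A^c)\le\varepsilon/\pi_k$. By Proposition 5(b), $G\le x$ whp. Since $\gamma$ is arbitrary, $\sup_\delta\mathsf E_{k,\theta}G=o(h)$. Dominated convergence in $k$ gives the same for $\mathsf E_\theta G$. Then (7) yields
$$R^m_\theta(\delta^*)\le\inf_{\mathbb C}R^m_\theta+o(h^m),$$
and likewise for $R^m_{k,\theta}$. For $m<1$, use $(\Delta^*)^m\le\Delta^m1_A+G^m+Y^m$ instead of (7).

**Lower bounds.** Taking $B=\Pi/\alpha_i$ in (11) gives $(I+\mu)\Delta\ge b_0-3\gamma h$ whp on $A'$. In case (b), (11) and (13) also give, for each $j\ne i$ and $\vartheta$,
$$\big(I+\min(\mu,D_j(\vartheta))\big)\Delta\ge b_j-3\gamma h.$$
Both inequalities are automatic on $A\setminus A'$. Hence the optimal risks are at least $(1-o(1))(h/(I+\mu))^m$ in case (a), and at least $(1-o(1))\Psi^m$ in case (b). Both are of order $h^m$, which proves optimality.

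**Attaining $\Psi$.** Take $n=\lceil\Psi+3\gamma h/I\rceil$. If $\min(\mu,D_j)>0$, the uniform convergence hypothesis and the identity $\lambda(l,t)=\lambda(0,t)-\lambda(0,l)$ give
$$\sup_\vartheta\Lambda_{j,\vartheta}(k+n)\le e^{-n\min(\mu,D_j)+o(h)}.$$
For the remaining streams, apply Markov's inequality to their part of $B$. Then whp
$$2B_{k+n}\le e^{\gamma h}\max_je^{b_j-n\min(\mu,D_j)}\le e^{In-2\gamma h}.$$
By (12) and Proposition 5(b), $\Delta^*\le n$ whp. Together with $\mathsf E_\theta Y^r\le C$, this gives the matching upper bound. ∎

## 7. Proof of Theorem 4

Call a nonnegative random variable *light* if each of its moments is bounded uniformly in $\theta\in\Gamma$, the levels, the rule and the index $x$ below.

The increments of the $U_j$ have drifts bounded below and moment generating functions uniformly bounded near zero. The Chernoff and Doob inequalities give the following facts.

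- **(F1)** For a centred walk $S$ with such exponential moments, $\sup_n(C|S_n|-cn)$ is light.
- **(F2)** There are $c_1,c_2>0$ such that, for $-h/2\le z\le h$, $\mathsf P_\theta(\sigma(z)\le c_1h)\le Ce^{-ch}$ and $(\sigma(z)-c_2h)^+$ is light.
- **(F3)** If $\xi$ is light, with arbitrary dependence on the walks, then $\mathsf E[\sigma(z)-\sigma(z-\xi)]\le C$.

For (F3), the strong Markov property gives $\|\sigma(z)-\sigma(z-y)\|_2\le Cy$ for $y\ge1$. By Cauchy–Schwarz, the expectation is at most $\sum_{y\ge1}Cy\,\mathsf P(\xi\ge y-1)^{1/2}$. This argument also applies when $\theta$ is uniform on $\Gamma$.

### Upper bounds

Let
$$\widehat\Lambda_j(t)=\sum_{l<t}\pi_l\sup_\vartheta L_{j,\vartheta}(l,t),\qquad \bar B_t=\max\Big\{\frac{\Pi_t}{\alpha_i},\ \max_{j\ne i}\frac{\widehat\Lambda_j(t)}{\beta_{ji}}\Big\},$$
and $\bar\tau=\inf\{t\ge1:\Lambda_i(t)\ge2\bar B_t\}$. Every $\tau_B$ is at most $\bar\tau$, so $\tau_i\le\bar\tau$ a.s. by Proposition 5(b). We bound $\bar\tau$. This also proves (b) for the explicit rule of [1] with thresholds $2/\alpha_i$ and $2/\beta_{ji}$.

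Restrict the integral defining $\Lambda_i$ to the ball of radius $c/\sqrt n$ about $\theta$, and apply Jensen's inequality. The linear term of the log-likelihood averages to zero, so
$$\log\Lambda_i(\nu+n)\ge\lambda_\theta(\nu,\nu+n)-\tfrac p2\log n-\mu\nu-C.\tag{14}$$

Write $S_j(t)=\sum_{l\le t}X_l(j)$. If $D_j>\mu$ and $j\neq0$, then directly
$$\widehat\Lambda_j(t)\le e^{-\mu t}\sum_{l=1}^t\exp\{C|S_j(t)-S_j(t-l)|-(D_j-\mu)l\}.\tag{15}$$
If $D_j<\mu$, strong convexity of $\psi_j$ and compactness give, for $l<t$,
$$\tfrac12(\mu-D_j)l+(t-l)(\psi_j(\vartheta)-D_j)\ge ct|\vartheta-\vartheta_j|^2.$$
Maximizing $(\vartheta-\vartheta_j)\cdot S_j(t)-ct|\vartheta-\vartheta_j|^2$ over $\vartheta$ then yields
$$\widehat\Lambda_j(t)\le L_{j,\vartheta_j}(0,t)\,e^{C|S_j(t)|^2/t}\sum_{l\ge0}\exp\{C|S_j(l)|-\tfrac12(\mu-D_j)l\}.\tag{16}$$

Evaluate these bounds at $n=\sigma(z_h)+x$ and $t=\nu+n$, where $x\ge1$. The positive parts of the logarithms of the sums in (15) and (16) are light by (F1). For (15) we use that $t$ is independent of stream $j$.

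The term $|S_j(t)|^2/t$ is also light. Indeed, $t$ is a stopping time once $\nu$ is revealed. The stopped-walk inequality $\mathsf E|S_j(t)|^{2r}\le C_r\mathsf Et^r$, valid for $r\ge1$ [12], and (F2) show that $|S_j(t)|^2/(h+x)$ is light. The ratio $(h+x)/t$ is light by (F2).

Finally, $\nu$ and $|S_j(\nu)|$ are light, and $n/h\le(1+\sigma(z_h)/h)(1+x)$. Thus (14)–(16) give, for some light $\xi$,
$$\log\frac{\Lambda_i(t)}{2\bar B_t}\ge\min_j\{U_j(n)-b_j-z_h\}-\tfrac p2\log(1+x)-\xi.$$
Apply (F1) to each walk restarted at $\sigma_j(z_h)$. The minimum is then at least $cx-\xi'$ with $\xi'$ light. Hence
$$\mathsf P_\theta(\bar\tau>\nu+\sigma(z_h)+x)\le Cx^{-2},$$
and $\mathsf E_\theta\Delta^*\le\Phi_\theta(z_h)+C$. Conditioning on $T^*>\nu$ adds $O(\varepsilon h)$. This proves (b).

If $W$ is replaced by the point mass at $\theta$, the rule still belongs to $\mathbb C$, and (14) holds without the logarithm. The same argument with $z=0$ proves the upper bound in (a).

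### Lower bounds

Let $\delta\in\mathbb C$, $B^0=\Pi/\alpha_i$ and $B^j=\Lambda_{j,\vartheta_j}/\beta_{ji}$. These processes satisfy (3); if $\vartheta_j=0$, use Fatou's lemma.

*Claim.* Let $A'\subset\{d=i,T>\nu\}$, and suppose that
$$1_{A'}\max_j\big(z+\log B^j_T-\lambda_\theta(\nu,T)\big)^+\quad\text{is light}.\tag{17}$$
Then $\Delta\ge\sigma(z-\xi)$ on $A'$ for some light $\xi$.

To prove this, put $u_j(n)=b_j+z-U_j(n)$. It suffices to show that each $u_j(\Delta)^+1_{A'}$ is light. For $j=0$ this follows directly from (17). For $D_j<\mu$ it follows from (17) and $\Lambda_{j,\vartheta_j}(T)\ge\pi_\nu L_{j,\vartheta_j}(\nu,T)$.

For the remaining $j$, use $\Lambda_{j,\vartheta_j}(T)\ge\pi_{T-1}\ell_{j,\vartheta_j}(T)$. It gives $u_j(\Delta)\le\xi_1-\log\ell_{j,\vartheta_j}(T)$ on $A'$, with $\xi_1$ light. Hence
$$\mathsf P(A',\,u_j(\Delta)>y)\le\mathsf P(\xi_1>y/2)+\sum_{n\ge1}\mathsf P\big(u_j(n)>y,\ -\log\ell_{j,\vartheta_j}(\nu+n)\ge u_j(n)/2\big).$$
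Here $U_j$ is independent of stream $j$, and its expected number of visits to any unit interval is uniformly bounded. Since $\log\ell_{j,\vartheta_j}$ has exponential tails, the sum is at most $Ce^{-cy}$. This proves the claim.

Put $A''=A'\cup\{T=\infty\}$. The claim implies
$$[\Phi_\theta(z)-R^1_\theta(\delta)]^+\le\mathsf E_\theta[\sigma(z)-\sigma(z-\xi)]+\mathsf E_\theta[\sigma(z);(A'')^c].\tag{18}$$
By (F2) and (F3), the right side is $O(1)$ whenever $(A'')^c$ has probability $O(1/h)$. The claim and this bound also hold on average over $\theta$ uniform on $\Gamma$.

*Part (a).* Take $z=0$ and $A'=\{d=i,T>\nu\}$. By (3), $\mathsf E_\theta[B^j_T/L_\theta(\nu,T);A']\le1$, so (17) holds. Moreover, $A''=A$ and $\mathsf P_\theta(A^c)\le\varepsilon\le1/h$. Thus (18) gives the lower bound in (a). With $n_1=\lfloor c_1h\rfloor$, the claim and (F2) also give
$$\mathsf P_\theta(d=i,\ 0<\Delta<n_1)\le\mathsf P_\theta(\xi>h/2)+Ce^{-ch}=O(1/h).\tag{19}$$

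*Part (c).* We use a volume argument in the style of Rissanen [13]. Let $\theta$ be uniform on $\Gamma$, let $A'=\{d=i,\ \Delta\ge n_1\}$, and put
$$w_\theta=\exp\big\{-|S_i(\nu+n_1)-S_i(\nu)-n_1\nabla\psi_i(\theta)|/\sqrt{n_1}\big\}.$$
The variable $-\log w_\theta$ is light. The map $\nabla\psi_i$ is injective with Jacobian bounded below on $\Gamma$, so $\int_\Gamma w_\theta\,d\theta\le Ch^{-p/2}$ for all data. For each $k$, a change of measure and (3) give
$$\int_\Gamma\mathsf E_{k,\theta}\Big[\frac{w_\theta B^j_T}{L_\theta(k,T)};A'\Big]d\theta=\mathsf E_\infty\Big[B^j_T\int_\Gamma w_\theta\,d\theta;\ d=i,\ T\ge k+n_1\Big]\le Ce^{-z_h},$$
where $\nu=k$ in the definition of $w_\theta$. Summing against $\pi_k$ and using Markov's inequality proves (17) with $z=z_h$. Now (18) and (19) give (c).

*Part (d).* The overshoots have bounded second moments [12]. Wald's two identities give
$$\mathsf E_\theta\sigma_l(z)=(b_l+z)/J_l+O(1),\qquad \operatorname{Var}\sigma_l(z)=O(h).$$
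If $U_l\equiv U_j$, then $\sigma_l(z)\le\sigma_j(z)$. Otherwise $X=\sigma_l(z)-\sigma_j(z)$ has mean at most $-ch$, so
$$\mathsf E_\theta X^+\le\frac{\operatorname{Var}X}{4|\mathsf E_\theta X|}=O(1).$$
Summing over $l$ gives $\Phi_\theta(z)=\mathsf E_\theta\sigma_j(z)+O(1)$. ∎

## References

1. A. G. Tartakovsky, An asymptotic theory of joint sequential changepoint detection and identification for general stochastic models, *IEEE Trans. Inform. Theory* 67 (2021). arXiv:2102.01306.
2. S. Dayanik, W. B. Powell and K. Yamazaki, Asymptotically optimal Bayesian sequential change detection and identification rules, *Ann. Oper. Res.* 208 (2013).
3. S. Dayanik and K. Yamazaki, Asymptotic theory of sequential detection and identification in the hidden Markov models. arXiv:1312.3352.
4. S. Pergamenchtchikov, A. G. Tartakovsky and V. Spivak, Minimax and pointwise sequential changepoint detection and identification for general stochastic models, *J. Multivariate Anal.* 190 (2022). arXiv:2108.05086.
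5. A. Warner and G. Fellouris, Worst-case misidentification control in sequential change diagnosis using the min-CuSum. arXiv:2310.00693.
6. G. Lorden, Integrated risk of asymptotically Bayes sequential tests, *Ann. Math. Statist.* 38 (1967); Nearly-optimal sequential tests for finitely many parameter values, *Ann. Statist.* 5 (1977).
7. M. Pollak, Optimality and almost optimality of mixture stopping rules, *Ann. Statist.* 6 (1978).
8. G. Fellouris and G. Sokolov, Second-order asymptotic optimality in multisensor sequential change detection, *IEEE Trans. Inform. Theory* 62 (2016). arXiv:1410.3815.
9. J. Liu and Y. Song, Sequential multiple testing: a second-order asymptotic analysis (2026). arXiv:2603.04685.
10. J. R. Baxter and R. V. Chacon, Compactness of stopping times, *Z. Wahrsch. Verw. Gebiete* 40 (1977).
11. L. Le Cam, *Asymptotic Methods in Statistical Decision Theory*, Springer, 1986, Chapter 16.
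12. A. Gut, *Stopped Random Walks*, 2nd ed., Springer, 2009, Chapters 1 and 3.
13. J. Rissanen, Universal coding, information, prediction, and estimation, *IEEE Trans. Inform. Theory* 30 (1984).
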